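# Bethe–Sommerfeld conjecture for relativistic crystals with point nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional periodic Dirac and Chandrasekhar operators with Coulomb singularities have finitely many spectral gaps. The lattice is arbitrary. The nuclear charges are arbitrary for the Dirac operator and may reach the critical value $2/\pi$ for the Chandrasekhar operator. Moreover, every large energy $\lambda$ lies in at least $c\lambda$ bands. We obtain this from asymptotics for the Fourier coefficients of the eigenvalue counting function with respect to the quasimomentum.

## 1. Introduction

Our aim is to show that the spectrum of a relativistic electron in a three-dimensional crystal of point nuclei has only finitely many gaps. This is the Bethe–Sommerfeld conjecture [SB] for the Dirac–Coulomb and Chandrasekhar operators. We also estimate from below the number of bands covering a given energy.

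For the Schrödinger operator with a regular potential, the conjecture was proved in [PSk, DT] for $d=2$, in [Sk] for $d=3$, in [HM] for $d=4$, and in [P] for all $d$ (see also [V]). Karpeshina [K] included Coulomb singularities for $d=3$.

The closest relativistic results concern smooth perturbations of lower order. Parnovski and Sobolev [PSo] treat arbitrary positive powers of the Laplacian (see also [I2]). The paper [LMPPS] treats the Dirac operator in dimension two and, under additional conditions on the perturbation, in dimension three.

In the relativistic case the Coulomb potential is not of lower order: it scales like the kinetic energy and is not relatively compact. Perturbations of top order can produce infinitely many gaps [AGQ]. To our knowledge, the conjecture was open for both operators for every nonzero nuclear charge.

Let $p=-i\nabla$, $m>0$, $e(\xi)=(|\xi|^2+m^2)^{1/2}$ and $u=\nabla e$. The kinetic energy is one of
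$$
T=e(p)\ \text{ on } L^2(\mathbb R^3,\mathbb C),\qquad T=\alpha\cdot p+m\alpha_0\ \text{ on } L^2(\mathbb R^3,\mathbb C^4), \tag{1.1}
$$
where $\alpha_0,\dots,\alpha_3$ are Dirac matrices. We call these the *Chandrasekhar* and the *Dirac* case. Let $\Lambda(\xi)$ be the eigenprojector of $T(\xi)$ for the eigenvalue $e(\xi)$. Its rank is $g=1$ and $g=2$ respectively.

Let $\Gamma$ be a lattice, $\mathbb T=\mathbb R^3/\Gamma$, and $\mathcal O$ a closed fundamental parallelepiped of the dual lattice $\Gamma^*$. The nuclei form a nonempty $\Gamma$-periodic set $Y$ with finitely many points per cell. Put $\ell(x)=\operatorname{dist}(x,Y)$. The potential $V$ is real and $\Gamma$-periodic, and
$$
V\in C^2(\mathbb R^3\setminus Y),\qquad |\nabla V|\le C\ell^{-2},\qquad V(x)=-\frac{\nu_y}{|x-y|}+O(1)\ \text{ near } y\in Y, \tag{1.2}
$$
with $\nu_y>0$. Examples are the periodic Coulomb potential with a neutralizing background and lattice sums of Yukawa potentials.

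We define $\mathsf H(0)=T+V$ on $\mathbb T$ as follows.

- In the Chandrasekhar case we assume $\nu_y\le2/\pi$, which is necessary for semiboundedness [H]. We take the Friedrichs extension from $C^\infty(\mathbb T)$.
- In the Dirac case the $\nu_y$ are unrestricted. We take any self-adjoint extension from $C_0^\infty(\mathbb T\setminus Y)$ whose domain is invariant under multiplication by $C^\infty(\mathbb T)$.

The Hamiltonian is
$$
\mathsf H=\int_{\mathcal O}^\oplus\mathsf H(k)\,dk,\qquad \mathsf H(k)=\mathsf H(0)+T(p+k)-T(p). \tag{1.3}
$$

**Remark 1.1.** (i) Such Dirac extensions exist for all charges. Fix a self-adjoint extension of $\alpha\cdot p-\nu_y|x-y|^{-1}$ for each nucleus. Require $\psi$ to lie in its domain near $y$, and in $H^1$ elsewhere. Multiplication by a smooth $\chi$ preserves this condition, because $(\chi-\chi(y))\psi\in H^1$ near $y$. For $\nu_y<1$ this includes the distinguished extension [Th].

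(ii) By Proposition 2.1, $\mathsf H(k)$ has compact resolvent and is unitarily equivalent to $\mathsf H(k+\theta)$ for $\theta\in\Gamma^*$. We number its eigenvalues $\mathsf E_i(k)$ in increasing order, with multiplicity and continuously in $k\in\mathcal O$. They are uniformly Lipschitz. Their ranges are the *bands*, whose union is $\operatorname{Spec}\mathsf H$. We write $\mathsf B(\lambda)$ for the number of bands containing $\lambda$.

As in [DT, HM], we show that the counting function has a nonzero Fourier coefficient in $k$. These coefficients have magnitude $\lambda$, while the density of states has magnitude $\lambda^2$. So we need to resolve the spectrum on scales $o(\lambda^{-1})$. The main step is Proposition 3.3: outside a subspace of small dimension, states in a narrow spectral window do not concentrate at the nuclei.

For a periodic operator $A$ we put $\operatorname{Tr}A=(2\pi)^{-3}\int_{\mathcal O}\operatorname{tr}A(k)\,dk$. The corresponding trace and Hilbert–Schmidt norms are $\|A\|_1$ and $\|A\|_2$, and $N(A;s)=\operatorname{Tr}\mathbf 1(|A|>s)$. For $\gamma\in\Gamma$ the translation $\tau_\gamma=e^{i\gamma\cdot p}$ has fibres $e^{i\gamma\cdot k}$. The mean over $\mathbb T$ is denoted by $\langle\cdot\rangle$.

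Throughout, $\lambda$ is large and $L=\log\lambda$. Constants may depend on $\mathsf H$, $\gamma$ and fixed cut-off functions. They do not depend on $\lambda$, $k$ or the scales $\eta$, $b$ introduced below.

## 2. Functional analytic arguments

### 2.1. Singular zone

We separate a singular zone around the nuclei from the semiclassical zone. As in [SSS, I1], critical Chandrasekhar singularities are controlled there by Theorem A.1. In this section $T$ stands for $T(p+k)$.

**Proposition 2.1.** *Multiplication by $\chi\in C^\infty(\mathbb T)$ preserves the domain of $\mathsf H(k)$, and $[\mathsf H(k),\chi]=[T,\chi]$. There is $s\in(0,\frac12)$ such that on this domain*
$$
\||p|^s\psi\|\lesssim\lambda^s\bigl(\lambda^{-1}\|\mathsf H(k)\psi\|+\|\psi\|\bigr). \tag{2.1}
$$

*Proof.* It suffices to take $k=0$. Since $T(\xi)$ is Lipschitz,
$$
\|[T,\chi]\|\le\sum_{\theta\in\Gamma^*}|\theta||\hat\chi(\theta)|. \tag{2.2}
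$$
In the Dirac case the first assertion follows from the definition. Estimate (2.1) follows from Proposition A.2 and a partition of unity.

Consider the Chandrasekhar case. If $\sum\chi_i^2=1$, then $\sum\chi_i\mathsf H(0)\chi_i-\mathsf H(0)$ is bounded by (2.2). On functions supported in a small ball, the forms of $T$ on $\mathbb T$ and of $|p|$ on $\mathbb R^3$ differ by a bounded form. So Theorem A.1, rescaled, gives
$$
(\mathsf H(0)\psi,\psi)\ge c\lambda^{1/2}\||p|^{1/4}\psi\|^2-C\lambda\|\psi\|^2 .
$$
This proves semiboundedness, and (2.1) with $s=\frac14$.

Now apply the same localization formula to $\chi$ and $(1-\chi^2)^{1/2}$, where $\chi$ is real and $|\chi|<1$. It shows that $\chi$ is bounded on the form domain. Since $[T,\chi]$ is bounded, $\chi$ also preserves the operator domain. ∎

Put $\delta=\frac18$ and $r_0=\lambda^{-1+\delta}$. A *nuclear cut-off* is a function $\zeta=\sum_y\zeta^0((x-y)/r_0)$ with a fixed real $\zeta^0\in C_0^\infty$. Choose one, $\zeta_0$, equal to $1$ for $\ell\le r_0$, and set
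$$
W=(1-\zeta_0)V,\qquad H=T+W .
$$
Since $\|W\|_\infty\lesssim\lambda^{1-\delta}$, estimate (2.1) holds for $H(k)$ too.

**Proposition 2.2.** *Let $\mathsf P$ be the spectral projector of $\mathsf H(k)$, or of $H(k)$, for $[-4\lambda,4\lambda]$. Let $\zeta$ be a nuclear cut-off. Then the singular values of $\zeta\mathsf P$ and of $\lambda^{-1}[T,\zeta]\mathsf P$ satisfy, for every $n$,*
$$
s_j\le C_n(1+j\lambda^{-3\delta})^{-n}. \tag{2.3}
$$

*Proof.* We treat $\mathsf H(k)$; the proof for $H(k)$ is the same. Say that an operator has *order* $n$ if (2.3) holds for this $n$. Orders are preserved by sums and add under products.

Let $G=\lambda(\mathsf H(k)-i\lambda)^{-1}$. Near $\operatorname{supp}\zeta$, replace $G\psi$ by its averages over cubes of side $t\le r_0$. This approximates $\zeta G$ by an operator of rank $O(r_0^3t^{-3})$. By (2.1) and the fractional Poincaré inequality the error is $O((\lambda t)^s)$. So $\zeta G$ has order $s/3$.

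Let $\zeta'$ be a nuclear cut-off equal to $1$ within distance $r_0$ of $\operatorname{supp}\zeta$. Then
$$
[T,\zeta]=[T,\zeta]\zeta'-\zeta T(1-\zeta'),\qquad \|[T,\zeta]\|\lesssim r_0^{-1}.
$$
The last term vanishes in the Dirac case. In the Chandrasekhar case the $n$-th derivatives of the kernel of $T$ are $O(|x-x'|^{-4-n})$ off the diagonal. Hence $\|\nabla^n\zeta T(1-\zeta')\|\lesssim r_0^{-1-n}$, and $\lambda^{-1}\zeta T(1-\zeta')$ has every order.

Suppose that $\zeta\mathsf P$ has order $n$ for all nuclear cut-offs, as it does for $n=0$. Then so does $\lambda^{-1}[T,\zeta]\mathsf P$. The identity
$$
\zeta\mathsf P=\zeta G\bigl(\zeta'\mathsf P\,G^{-1}\mathsf P+\lambda^{-1}[T,\zeta']\mathsf P\bigr)
$$
shows that $\zeta\mathsf P$ has order $n+s/3$. Induction completes the proof. ∎

### 2.2. Counting function and bands

Let $\eta_0=\epsilon_1\lambda$, where $\epsilon_1>0$ is a small constant chosen in Section 3.1. Fix a smooth nondecreasing function $\varphi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-\frac12,\infty)$. Put
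$$
f(E)=\varphi\Bigl(\frac{E-\lambda}{\eta_0}\Bigr)\mathbf 1(E<\lambda),\qquad F_0(E)=\varphi'\Bigl(\frac{E-\lambda}{\eta_0}\Bigr). \tag{2.4}
$$
The function $\operatorname{tr}f(\mathsf H(k))$ serves as the counting function; it is finite in the Dirac case too. Further, let
$$
P_\eta=\mathbf 1(|H-\lambda|\le\eta),\qquad n(\eta)=\operatorname{Tr}P_\eta .
$$

**Proposition 2.3.** *For $\gamma\in\Gamma\setminus\{0\}$,*
$$
|\operatorname{Tr}\tau_\gamma f(\mathsf H)-\operatorname{Tr}\tau_\gamma f(H)|\lesssim\lambda^{1/2}+n(\lambda^{-2}), \tag{2.5}
$$
$$
|\operatorname{Tr}\tau_\gamma f(\mathsf H)|\lesssim\mathsf B(\lambda)+1+\lambda^{-1}\sum_j|\operatorname{Tr}\tau_\gamma F_0(H)\,\partial_jT|, \tag{2.6}
$$
*where $\partial_jT$ is the Fourier multiplier with symbol $\partial T(\xi)/\partial\xi_j$.*

*Proof.* (a) Let $\chi=1-\zeta$, where $\zeta$ is a nuclear cut-off equal to $1$ on $\operatorname{supp}\zeta_0$. Then $V=W$ on $\operatorname{supp}\chi$. By ellipticity $\chi$ maps the domain of each of $\mathsf H(k)$, $H(k)$ into the domain of the other, and
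$$
\mathsf H(k)\chi-\chi H(k)=[T,\chi],\qquad H(k)\chi-\chi\mathsf H(k)=[T,\chi]. \tag{2.7}
$$

Let $I=[E-t,E+t]\subset[0,2\lambda]$. By (2.3), $\operatorname{Ran}\mathbf 1_I(\mathsf H(k))$ has a subspace of codimension $O(\lambda^{1/2})$ on which $\|\zeta\psi\|+\|[T,\zeta]\psi\|\le\lambda^{-5}\|\psi\|$. On this subspace
$$
\|(H(k)-E)\chi\psi\|\le(t+\lambda^{-3})\|\chi\psi\|.
$$
So the number of eigenvalues of $\mathsf H(k)$ in $I$ exceeds that of $H(k)$ in the $\lambda^{-3}$-neighbourhood of $I$ by at most $C\lambda^{1/2}$. The two operators may be interchanged.

Hence their numbers of eigenvalues in $[\mu,\lambda)$ differ by at most $C\lambda^{1/2}$ plus the number of eigenvalues of $H(k)$ within $2\lambda^{-3}$ of $\mu$ or $\lambda$. Integrate against $d\varphi((\mu-\lambda)/\eta_0)$ and over $k$. Since $H(k)$ has $O(\lambda^3)$ eigenvalues in $[0,2\lambda]$, those near $\mu$ contribute $O(1)$. This proves (2.5).

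(b) Take $F_1$ supported in $[0,2\lambda]$, smooth on the scale $\lambda$, and equal to $1$ on $\operatorname{supp}F_0$. Omitting $k$, we have
$$
F_0(\mathsf H)\chi-\chi F_0(H)=F_1(\mathsf H)\bigl(F_0(\mathsf H)\chi-\chi F_0(H)\bigr)+\bigl(F_1(\mathsf H)\chi-\chi F_1(H)\bigr)F_0(H).
$$
By Fourier inversion, Duhamel's formula, (2.7) and (2.3), this operator has trace norm $O(\lambda^{3\delta})$. So do $F_0(\mathsf H)\zeta$ and $\zeta F_0(H)$. Therefore $\|F_0(\mathsf H)-F_0(H)\|_1\lesssim\lambda^{3\delta}$.

(c) Let $i_0$ be the index of the last band lying entirely below $\lambda$, and put
$$
S(k)=\sum_{i\le i_0}\varphi\bigl((\mathsf E_i(k)-\lambda)/\eta_0\bigr).
$$
Then $0\le\operatorname{tr}f(\mathsf H(k))-S(k)\le\mathsf B(\lambda)$. For $i>i_0$ we have $\mathsf E_i\ge\lambda-C$, so $F_0(\mathsf E_i)=0$. The Feynman–Hellmann formula therefore gives
$$
\partial_jS=\eta_0^{-1}\operatorname{tr}F_0(\mathsf H(k))\,\partial_jT
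$$
almost everywhere.

Integrate by parts in $\int_{\mathcal O}e^{i\gamma\cdot k}S\,dk$. Since $e^{i\gamma\cdot k}\operatorname{tr}f(\mathsf H(k))$ is periodic, the terms from opposite faces cancel up to $O(\mathsf B(\lambda))$. Together with (b) this gives (2.6). ∎

## 3. Semiclassical methods

From now on $H=T+W$ acts on $L^2(\mathbb R^3)$. Put $\bar\ell=\ell+r_0$ and $w=\lambda^{-1}\bar\ell^{-2}$, so that $w\le\lambda^{1-2\delta}$. By (1.2),
$$
|W|\lesssim\bar\ell^{-1},\qquad|\nabla W|\lesssim\bar\ell^{-2},\qquad|W(x)-W(x')|\lesssim\frac{|x-x'|}{\bar\ell(x)\bar\ell(x')}. \tag{3.1}
$$
The third estimate follows from the second if $|x-x'|\le\frac12\max(\bar\ell(x),\bar\ell(x'))$, and from the first otherwise.

For $b\lesssim\lambda$, a *$b$-symbol* is a function $A(\xi)$ supported where $|\xi|\asymp\lambda$ and satisfying $|\nabla^nA|\le C_nb^{-n}$ for all $n$. We identify it with the operator $A(p)$. Its kernel $\check A(z)$ is $O(b^3(1+b|z|)^{-n})$ for every $n$. Symbols denoted by $q$ are scalar, so $q\Lambda$ commutes with $T$.

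Let $A$ be a $\lambda$-symbol. By Young's inequality, (3.1) and $\bar\ell(x)\le\bar\ell(x')(1+\lambda|x-x'|)$,
$$
[W,A]=w^{1/2}Bw^{1/2}\ \text{ with }\|B\|\lesssim1,\qquad\|w^{1/2}A\psi\|\lesssim\|w^{1/2}\psi\|. \tag{3.2}
$$
If $A$ is a $b$-symbol, expanding $W$ in a Fourier series gives
$$
\|[W,A]\|_2^2\lesssim\lambda^3b^{-2}\langle|\nabla W|^2\rangle\lesssim\lambda^{4-\delta}b^{-2}. \tag{3.3}
$$

### 3.1. Energy shell

Let $q_0$ be a radial $\lambda$-symbol with $0\le q_0\le1$, equal to $1$ for $||\xi|-\lambda|\le\epsilon_0\lambda/4$ and to $0$ for $||\xi|-\lambda|\ge\epsilon_0\lambda/2$. Put $Z=1-q_0\Lambda$. The constant $\epsilon_0$ is fixed in the proof of Proposition 3.2, and then $\epsilon_1$ is taken small enough.

**Proposition 3.1.** *We have*
$$
\|Z\psi\|\lesssim\lambda^{-1}\|(H-\lambda)\psi\|+\lambda^{-1/2}\|w^{1/2}\psi\|, \tag{3.4}
$$
$$
\|ZP_{2\eta_0}\|_2\lesssim\lambda^{-\delta/2}. \tag{3.5}
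$$

*Proof.* On the range of $Z$ we have $|T-\lambda|\ge c\lambda$. Since $|W|\lesssim(\lambda w)^{1/2}$, this gives (3.4).

For $X=ZP_{2\eta_0}$,
$$
(T-\lambda)X=X(H-\lambda)P_{2\eta_0}-WX+[W,Z]P_{2\eta_0}.
$$
Take Hilbert–Schmidt norms. The first two terms on the right are absorbed by the left-hand side. Then (3.3) gives (3.5). ∎

The next statement is a flux estimate of Agmon–Hörmander type [AH]. Put
$$
\mathcal B(\psi)=\|\psi\|\,\|(H-\lambda)\psi\|+\|w^{1/2}\psi\|^2 .
$$

**Proposition 3.2.** *Let $\psi\in H^1(\mathbb R^3)$.*

(i) *For every ball $B_r$ of radius $r$, $\ \|q_0\Lambda\psi\|^2_{L^2(B_r)}\lesssim r\,\mathcal B(\psi)$.*

(ii) *If $q$ is a $b$-symbol supported in a ball of radius $Cb$, then $\|qq_0\Lambda\psi\|_\infty^2\lesssim b^2\mathcal B(\psi)$.*

(iii) *If $\psi\in\operatorname{Ran}P_\eta$ and $\eta\le\eta_0$, then $\|\psi\|_\infty^2\lesssim\lambda^2\bigl(\eta\|\psi\|^2+\|w^{1/2}\psi\|^2\bigr)$.*

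*Proof.* (a) Split $q_0$ into a bounded number of $\lambda$-symbols $q'$. Each is supported in a ball of radius $\epsilon_0\lambda$ about a point $\xi_0=\lambda\omega$, $|\omega|=1$. Put $v=q'\Lambda\psi$ and
$$
A=\sup_t\|v\|_{L^2(\{\omega\cdot x=t\})}.
$$
This is finite because $v$ is band-limited. We claim that $A^2\lesssim\mathcal B(\psi)$.

On the ball, write $e(\xi)=e(\xi_0)+u(\xi_0)\cdot(\xi-\xi_0)+\rho(\xi)$, and cut off $\rho$ smoothly on the doubled ball. Then $|\nabla^n\rho|\le C_n\epsilon_0^2\lambda(\epsilon_0\lambda)^{-n}$. So $\int|z||\check\rho(z)|\,dz\le C\epsilon_0$, with $C$ independent of $\epsilon_0$.

Let $\mathbf 1_t$ be the indicator of $\{\omega\cdot x<t\}$. Pair the equation
$$
(e(p)+W-\lambda)v=q'\Lambda(H-\lambda)\psi+[W,q'\Lambda]\psi
$$
with $\mathbf 1_tv$ and take imaginary parts. The potential and the constants drop out. The linear term gives, up to sign, $\frac12|u(\xi_0)|\,\|v\|^2_{L^2(\{\omega\cdot x=t\})}$.

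For fixed $z$, the function $\mathbf 1_t(x)-\mathbf 1_t(x-z)$ is supported in a slab of width at most $|z|$. So the term with $\rho$ is bounded by
$$
|([\rho(p),\mathbf 1_t]v,v)|\le A^2\int|z||\check\rho(z)|\,dz\le C\epsilon_0A^2 .
$$
The right-hand side of the equation contributes $O(\mathcal B(\psi))$ by (3.2). Since $|u(\xi_0)|\to1$, the claim follows for small $\epsilon_0$.

Integration in $t$ gives (i). In (ii), the kernel $\check q$ has norm $O(b)$ in the space which is $L^1$ along $\omega$ and $L^2$ across $\omega$. Hence $\|qv\|_\infty\lesssim bA$.

(b) The multiplier $Z(T-\lambda)^{-1}$ has a kernel with $L^1$ norm $O(\lambda^{-1})$. Indeed, its dyadic pieces with $|\xi|\asymp2^j\gtrsim\lambda$ contribute $O(2^{-j})$. For small $|\xi|/\lambda$ the Dirac symbol is smooth on the scale $\lambda$. The Chandrasekhar symbol there equals $-\lambda^{-1}+e/(\lambda(e-\lambda))$, and the dyadic pieces of its second term contribute $O(2^j\lambda^{-2})$.

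Write $Z\psi=Z(T-\lambda)^{-1}\bigl((H-\lambda)\psi-W\psi\bigr)$. Since $W$ is Lipschitz, $\operatorname{Ran}P_{\eta_0}\subset H^2\subset L^\infty$. So the term with $W$ can be absorbed, and by (ii)
$$
\|\psi\|_\infty\lesssim\lambda\mathcal B(\psi)^{1/2}+\lambda^{-1}\|(H-\lambda)\psi\|_\infty .
$$
Let $A'$ be the norm of $P_{\eta_0}:L^2\to L^\infty$. The last term is at most $\lambda^{-1}A'\eta\|\psi\|$. Taking $\eta=\eta_0$ gives $A'\le C\lambda^{3/2}+C\epsilon_1A'$, so $A'\lesssim\lambda^{3/2}$. Substituting this back proves (iii). ∎

### 3.2. Narrow spectral windows

Let $\Pi_\eta\le P_\eta$ be the spectral projector for $[0,\eta]$ of the operator $P_\eta wP_\eta$ on $\operatorname{Ran}P_\eta$. It is periodic.

**Proposition 3.3.** *Let $0<\eta\le\eta_0$, let $0<\sigma\lesssim\eta$, and let $U$ be a periodic function. Then*
$$
\|U\Pi_\eta\|_2^2\lesssim\lambda^2\eta\,\langle|U|^2\rangle, \tag{3.6}
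$$
$$
\operatorname{Tr}(P_\eta-\Pi_\eta)\lesssim(\lambda/\eta)^{1/2},\qquad N(P_\eta wP_\eta;\sigma)\lesssim\lambda^{1/2}\eta\,\sigma^{-3/2}, \tag{3.7}
$$
$$
n(\eta)\lesssim\lambda^2\eta+\lambda . \tag{3.8}
$$

*Proof.* By Proposition 3.2(iii), $\Pi_\eta$ maps $L^2$ to $L^\infty$ with norm $O(\lambda\eta^{1/2})$. So its kernel satisfies $\int|\Pi_\eta(x,x')|^2dx'\lesssim\lambda^2\eta$ for almost every $x$. This gives (3.6).

Put $d(\eta)=\operatorname{Tr}(P_\eta-\Pi_\eta)$. We have
$$
w\le\tfrac\sigma2+w\mathbf 1(w>\tfrac\sigma2),\qquad\langle w\mathbf 1(w>\tfrac\sigma2)\rangle\lesssim\lambda^{-1}(\lambda\sigma)^{-1/2}.
$$
Chebyshev's inequality and (3.6) give
$$
N(P_\eta wP_\eta;\sigma)\le d(\eta)+C\lambda^{1/2}\eta\,\sigma^{-3/2}. \tag{3.9}
$$
Take $\sigma=\eta/2$. Since $P_{\eta/2}\le P_\eta$, the min-max principle in each fibre yields
$$
d(\eta/2)\le d(\eta)+C(\lambda/\eta)^{1/2}.
$$
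Also $d(\eta)=0$ for $\eta\ge\lambda^{1-2\delta}$. Summing the geometric series proves the first estimate in (3.7). The second then follows from (3.9).

Finally, (3.6) with $U=1$ and (3.7) give (3.8) for $\eta\ge1/\lambda$. For smaller $\eta$ it follows by monotonicity. ∎

### 3.3. Commutators

Define
$$
K_\eta(q)=\eta^{-1}P_\eta[H,q\Lambda]P_\eta=\eta^{-1}P_\eta[W,q\Lambda]P_\eta .
$$
Note that $\|K_\eta(q)\|\le2\sup|q|$, and that $\eta\|K_\eta(q)\|_2$ is nondecreasing in $\eta$.

**Proposition 3.4.** *Let $q$ be a $\lambda$-symbol.*

(i) *$\|K_\eta(q)\|_2^2\lesssim(\lambda/\eta)^{1/2}$ for all $\eta>0$.*

(ii) *$\|K_{M/\lambda}(q)\|_2^2=o(\lambda)$ for every fixed $M>0$.*

*Proof.* Write $Q=q\Lambda$ and $K=K_\eta(q)$.

(a) For $\eta\ge\eta_0$, statement (i) follows from (3.3). For $\eta\le\eta_0$ and $s\lesssim1$, we use (3.2), Ky Fan's inequality and (3.7):
$$
N(K;s)\le2N(P_\eta wP_\eta;cs\eta)\lesssim(\lambda/\eta)^{1/2}s^{-3/2}.
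$$
Then $\|K\|_2^2=\int_0^{\|K\|}2sN(K;s)\,ds$ gives (i).

(b) Let $\eta=M/\lambda$ and $M'\ge M$. Let $\Pi$ project onto $\operatorname{Ran}P_\eta\cap\operatorname{Ran}\Pi_{M'/\lambda}$. By (3.7),
$$
\|K-\Pi K\Pi\|_2^2\lesssim\operatorname{Tr}(P_\eta-\Pi)\lesssim\lambda M'^{-1/2}.
$$
So it suffices to prove $\|\Pi K\Pi\|_1=o(\lambda)$ for each fixed $M'$. With constants depending on $M'$,
$$
\operatorname{Tr}\Pi\lesssim\lambda,\qquad\|U\Pi\|_2^2\lesssim\lambda\langle|U|^2\rangle,\qquad\|(H-\lambda)\Pi\|+\|w^{1/2}\Pi\|^2\lesssim\lambda^{-1}. \tag{3.10}
$$

For a periodic Lipschitz function $U$ we have
$$
[U,Q]=\int\bigl(U(x)-U(x-z)\bigr)\check Q(z)e^{-iz\cdot p}\,dz .
$$
Split the difference into two square roots and apply (3.10) to each. This gives $\|\Pi[U,Q]\Pi\|_1\lesssim\langle|\nabla U|\rangle$.

Now $\langle|\nabla(W-V)|\rangle\to0$ as $\lambda\to\infty$, and $V$ is a limit of trigonometric polynomials in $W^{1,1}(\mathbb T)$. Moreover, for fixed $\theta\in\Gamma^*\setminus\{0\}$ we have $\lambda[e^{i\theta\cdot x},Q]=e^{i\theta\cdot x}A$ with a $\lambda$-symbol $A$. So it remains to show that
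$$
\|\Pi e^{i\theta\cdot x}A\Pi\|_1=o(\lambda). \tag{3.11}
$$

(c) We use one step of the gauge transform, as in [PSo]. Fix a small $\varepsilon>0$. Choose scalar $\varepsilon\lambda$-symbols $\chi_i$, supported in balls of radius $\varepsilon\lambda$ with centres on $|\xi|=\lambda$ and bounded overlap, such that $\sum\chi_i=1$ for $||\xi|-\lambda|\le\varepsilon\lambda/4$.

By (3.10), $\|(T-\lambda)\Pi\|\lesssim1$. So $(1-\Lambda)\Pi$ and $(1-\sum\chi_i\Lambda)\Pi$ have norms $O_\varepsilon(\lambda^{-1})$. Up to $O_\varepsilon(1)$ in trace norm, the operator in (3.11) therefore equals
$$
\sum_i\Pi A_i\Pi,\qquad A_i=\Lambda e^{i\theta\cdot x}A\chi_i\Lambda .
$$

Only $O(\varepsilon^{-1})$ of the balls meet $\{|\theta\cdot\xi|\le\varepsilon|\theta|\lambda\}$. For each of them, $\|\chi_i\Lambda\Pi\|_2^2\lesssim\varepsilon^2\lambda$ by Proposition 3.2(ii). By bounded overlap and the Cauchy–Schwarz inequality, their total contribution is $O(\varepsilon^{1/2}\lambda)$.

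On every other ball $|e(\xi+\theta)-e(\xi)|\gtrsim\varepsilon$. Hence
$$
A_i'=A_i\bigl(e(p+\theta)-e(p)\bigr)^{-1}
$$
is $e^{i\theta\cdot x}$ times a $\lambda$-symbol, with constants depending on $\varepsilon$. Furthermore
$$
A_i=[T,A_i']=[H-\lambda,A_i']-[W,A_i'].
$$
By (3.2) and (3.10), $\|\Pi A_i\Pi\|=O_\varepsilon(\lambda^{-1})$, so the trace norm is $O_\varepsilon(1)$. Letting $\lambda\to\infty$ and then $\varepsilon\to0$ proves (3.11). ∎

For windows of width about $1$ we also need a comparison with the free operator. Put
$$
\Omega=1+|T-\lambda|,\qquad\mathcal N_\eta(\psi)=\eta\|\psi\|^2+\eta^{-1}\|(H-\lambda)\psi\|^2 .
$$

**Proposition 3.5.** *For $1\le\eta\le\lambda$ and $\psi\in H^1(\mathbb R^3)$,*
$$
\|\bar\ell^{-1/2}\psi\|^2\lesssim L\,\mathcal N_\eta(\psi),\qquad\|\Omega^{1/2}\psi\|^2\lesssim L^3\mathcal N_\eta(\psi). \tag{3.12}
$$

*Proof.* Let $\chi_y$, $y\in Y$, be translates of a fixed cut-off with small support, equal to $1$ near $y$. Put $\psi_y=\chi_y\psi$. Since $T$ is a pseudodifferential operator of order one, the commutators $[T,\sum_y\pm\chi_y]$ are bounded uniformly in the signs. Averaging over signs gives $\sum_y\|[T,\chi_y]\psi\|^2\lesssim\|\psi\|^2$. Hence $\sum_y\mathcal N_\eta(\psi_y)\lesssim\mathcal N_\eta(\psi)$.

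Let $A_y=\sup_{r\ge r_0}r^{-1}\|\psi_y\|^2_{L^2(B(y,r))}$. By Proposition 3.2(i), (3.4) and a dyadic decomposition in $|x-y|$,
$$
A_y\lesssim\mathcal N_\eta(\psi_y)+\|w^{1/2}\psi_y\|^2\lesssim\mathcal N_\eta(\psi_y)+\lambda^{-\delta}A_y .
$$
So $A_y\lesssim\mathcal N_\eta(\psi_y)$. Since $\|\bar\ell^{-1/2}\psi_y\|^2\lesssim LA_y$, summation over $y$ proves the first estimate.

This argument also applies with $W=0$. Use it on each dyadic spectral subspace $\Omega\asymp2^j\le\lambda$, and use $\bar\ell^{-1}\le\lambda$ on the rest. We get $\|\bar\ell^{-1/2}\Omega^{-1/2}\|\lesssim L$. With $\Omega_\eta=\eta+|T-\lambda|\ge\Omega$,
$$
\|\Omega_\eta^{1/2}\psi\|\le\eta^{1/2}\|\psi\|+\|\Omega_\eta^{-1/2}(H-\lambda-W)\psi\|\lesssim\mathcal N_\eta(\psi)^{1/2}+L\|\bar\ell^{-1/2}\psi\|.
$$
This proves the second estimate. ∎

Define
$$
\mathsf D_\eta(q)^2=\sum_{j\ge0}\|K_{2^j\eta}(q)\|_2^2 .
$$
Let $\kappa>0$ be a small absolute constant, to be fixed in Proposition 3.10.

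**Corollary 3.6.** *Let $\lambda^{-\kappa}\le\eta\le\lambda^\kappa$ and let $q$ be a $b$-symbol. Then $\mathsf D_\eta(q)\lesssim\lambda^{1+2\kappa}/b$. If, in addition, $q$ is supported within distance $Cb$ of a line through the origin, then $\|q\Lambda P_\eta\|_2\lesssim\lambda^\kappa b$.*

*Proof.* Bipolar coordinates give, for $\theta\ne0$,
$$
\int_{|\xi|\lesssim\lambda}\frac{d\xi}{(1+||\xi|-\lambda|)(1+||\xi+\theta|-\lambda|)}\lesssim\frac{\lambda^2L^2}{|\theta|}.
$$
By (3.1), each of the $O(L)$ dyadic pieces of $W$ with $\bar\ell\asymp r$ has $H^{1/2}(\mathbb T)$ norm $O(1)$. Therefore
$$
\|\Omega^{-1/2}[W,q\Lambda]\Omega^{-1/2}\|_2^2\lesssim\frac{\lambda^2L^2}{b^2}\sum_\theta|\theta||\hat W(\theta)|^2\lesssim\frac{\lambda^2L^4}{b^2}.
$$
With (3.12) this gives $\|K_{\eta'}(q)\|_2\lesssim L^5\max(1,1/\eta')\,\lambda/b$ for $\eta'\le\lambda$. For $\eta'\ge\lambda$, (3.3) gives the bound $\lambda^2/(b\eta')$. Summation proves the first claim.

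The second follows from (3.12) and $\|q\Omega^{-1/2}\|_2^2\lesssim b^2L$. ∎

### 3.4. Trace identity

In what follows, $\Phi$ and $\Psi$ are smooth real functions supported in $[-1,1]$. For $\gamma\in\Gamma$ put
$$
I_\eta(\Phi,q)=\operatorname{Tr}\Bigl(\tau_\gamma\,\Phi\Bigl(\frac{H-\lambda}\eta\Bigr)q\Lambda\Bigr).
$$
Fix a real $\lambda$-symbol $q_1$ equal to $1$ on $\operatorname{supp}q_0$.

The next identity replaces the long-time propagation estimates of the usual Tauberian method [I3]. Its main error term is quadratic in the commutators.

**Proposition 3.7.** *Let $0<\eta\le\eta_0$, and let $q$ be smooth and supported in $\operatorname{supp}q_0$. Then for $j=1,2,3$*
$$
|I_\eta(\Phi',u_jq)+i\eta\gamma_jI_\eta(\Phi,q)+\eta I_\eta(\Phi,\partial_jq)|\lesssim\mathcal E_\eta(q), \tag{3.13}
$$
*where*
$$
\mathcal E_\eta(q)=\max_j\mathsf D_\eta(q_1^2u_j)\,\mathsf D_\eta(q)+\lambda^{-\delta/2}\|q\Lambda P_\eta\|_2+\eta(1+\eta)^{1/2}\bigl(\mathsf D_\eta(q)+\sup|q|\bigr).
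$$

*Proof.* Put $F(E)=\Phi((E-\lambda)/\eta)$ and $Q=q\Lambda$. We take matrix elements in an eigenbasis of $H(k)$, with eigenvalues $E_i$. Let $\sum'$ run over the pairs $(i,l)$ for which $E_i$ or $E_l$ lies in $[\lambda-\eta,\lambda+\eta]$.

For such a pair, take the least $n\ge0$ for which both eigenvalues lie within $2^n\eta$ of $\lambda$. If $n\ge2$, then $|E_i-E_l|\ge2^{n-2}\eta$. Consequently
$$
\int_{\mathcal O}{\sum}'\min\bigl(1,\eta^{-2}|E_i-E_l|^2\bigr)|Q_{li}|^2\,dk\lesssim\mathsf D_\eta(q)^2 . \tag{3.14}
$$

The function $\operatorname{tr}F(H(k))Q(k)$ is periodic in $k$. Let $F^{[1]}$ be the divided difference of $F$. By the Daleckii–Krein formula,
$$
\partial_{k_j}\operatorname{tr}F(H)Q={\sum}'F^{[1]}(E_i,E_l)(\partial_jT)_{il}Q_{li}+\operatorname{tr}F(H)\bigl((\partial_jq)\Lambda+q\,\partial_j\Lambda\bigr). \tag{3.15}
$$
Multiply by $(2\pi)^{-3}\eta e^{i\gamma\cdot k}$ and integrate over $\mathcal O$. The left-hand side gives $-i\eta\gamma_jI_\eta(\Phi,q)$. The term with $\partial_jq$ gives $\eta I_\eta(\Phi,\partial_jq)$.

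The matrix $\partial_j\Lambda$ is $O(\lambda^{-1})$ and is off-diagonal with respect to $\Lambda$. Also $1-\Lambda=(1-\Lambda)Z$. So by (3.5) the term with $\partial_j\Lambda$ contributes $O(\eta\lambda^{-1}n(\eta)^{1/2}\sup|q|)$. Here $\lambda^{-1}n(\eta)^{1/2}\lesssim(1+\eta)^{1/2}$ by (3.8).

It remains to treat the sum. Since $\Lambda(\partial_jT)\Lambda=u_j\Lambda$ and $1-q_1\Lambda=(1-q_1\Lambda)Z$, we can write
$$
\partial_jT=q_1^2u_j\Lambda+ZB_1+B_2Z
$$
with uniformly bounded multipliers $B_1$, $B_2$.

For the first summand, replace $F^{[1]}(E_i,E_l)$ by $\frac12(F'(E_i)+F'(E_l))$. As $q_1^2u_j\Lambda$ commutes with $Q$, this yields exactly $I_\eta(\Phi',u_jq)$. By the trapezoid rule, the replacement changes $F^{[1]}$ by
$$
O\bigl(\eta^{-1}\min(1,\eta^{-2}|E_i-E_l|^2)\bigr).
$$
By the Cauchy–Schwarz inequality and (3.14), the resulting error is $O(\mathsf D_\eta(q_1^2u_j)\mathsf D_\eta(q))$.

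Consider $ZB_1$. For the terms with $|E_i-\lambda|\le2\eta_0$ we use $|F^{[1]}|\lesssim\eta^{-1}$. Since $Q$ is normal, they contribute at most $C\|P_{2\eta_0}Z\|_2\|QP_\eta\|_2$, and (3.5) applies. In the other terms $|E_l-\lambda|\le\eta$ and $|E_i-E_l|\ge\eta_0$, so $|F^{[1]}|\lesssim\lambda^{-1}$. By (3.14) they contribute $O(\eta\lambda^{-1}n(\eta)^{1/2}\mathsf D_\eta(q))$. The term $B_2Z$ is treated symmetrically. ∎

### 3.5. Trace term

We first estimate the contributions of the large and the small energy scales. Fix an integer $N_0\ge3/\kappa$. Put $\eta_j=2^{-j}\eta_0$ and $q_*=2q_0-q_0^2$. Then $1-q_*\Lambda=Z^2$, so by (3.5)
$$
\operatorname{Tr}\tau_\gamma\Phi((H-\lambda)/\eta)=I_\eta(\Phi,q_*)+O(1)\qquad\text{for }\eta\le\eta_0 . \tag{3.16}
$$

**Proposition 3.8.** *Let $\gamma\ne0$ and $\lambda^\kappa\le\eta\le\eta_0$. Let $q$ be a $\lambda$-symbol supported in $\operatorname{supp}q_0$. Then $|I_\eta(\Phi,q)|\lesssim\lambda^{1-\delta/2}$.*

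*Proof.* By Proposition 3.4(i) and (3.8), $\mathcal E_\eta(q)\lesssim\eta\lambda^{1-\delta/2}$. Choose $j$ with $\gamma_j\ne0$. Then (3.13) gives
$$
|I_\eta(\Phi,q)|\lesssim\eta^{-1}\bigl(|I_\eta(\Phi',u_jq)|+|I_\eta(\Phi,\lambda\partial_jq)|\bigr)+\lambda^{1-\delta/2}.
$$
Both new symbols are $\lambda$-symbols. Iterate $N_0$ times and use the trivial bound $|I_\eta|\lesssim n(\eta)\lesssim\lambda^3$. ∎

**Proposition 3.9.** *Fix $a\in(0,\frac14)$.*

(i) *If $\Phi=\Psi^{(N_0)}$, then the sum of $|I_{\eta_j}(\Phi,q_*)|$ over $a/(2\lambda)\le\eta_j\le\lambda^{-\kappa}$ is $o(\lambda)$.*

(ii) *$n(a/\lambda)\le Ca\lambda+o(\lambda)$, with $C$ independent of $a$.*

*Proof.* Let $\eta'$ be the smallest of these $\eta_j$, and let $q$ be a $\lambda$-symbol. Then
$$
\sum_j\mathsf D_{\eta_j}(q)^2\le\sum_{i\ge0}(i+1)\|K_{2^i\eta'}(q)\|_2^2=o(\lambda). \tag{3.17}
$$
Indeed, each term is $o(\lambda)$ by Proposition 3.4(ii), and is at most $C_a(i+1)2^{-i/2}\lambda$ by Proposition 3.4(i).

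Now let $q$ be supported in $\operatorname{supp}q_0$. Apply (3.13) to the three components of $uq/|u|^2$ and add the results:
$$
I_\eta(\Psi',q)=-i\eta\,I_\eta\bigl(\Psi,(\gamma\cdot u)q/|u|^2\bigr)+R_\eta . \tag{3.18}
$$
Here $R_\eta$ is bounded by terms $\mathcal E_\eta$ of $\lambda$-symbols and by $C\eta\lambda^{-1}n(\eta)$. By (3.17) and (3.8), $\sum_j|R_{\eta_j}|=o(\lambda)$. After $N_0$ iterations the remaining term is $O(\eta^{N_0}n(\eta))=O(1)$. This proves (i).

For (ii), take $\gamma=0$ and $\eta=1/\lambda$. Choose $\Psi$ with $\Psi'\ge\mathbf 1_{[-a,a]}-Ca\,\mathbf 1_{[-1,1]}$. The same argument gives $I_\eta(\Psi',q_*)=o(\lambda)$. By (3.16),
$$
n(a/\lambda)-Ca\,n(1/\lambda)\le o(\lambda),
$$
and (3.8) completes the proof. ∎

### 3.6. Trace term. II

The intermediate scales produce the main term. For $\gamma\ne0$ put
$$
\omega=\frac\gamma{|\gamma|},\qquad\vartheta_\gamma(x)=\int_0^{|\gamma|}V(x+s\omega)\,ds,\qquad c_\gamma=\langle e^{-i\vartheta_\gamma}\rangle . \tag{3.19}
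$$
Let $\beta=\frac1{100}$.

**Proposition 3.10.** *Let $\kappa$ be small enough, $\gamma\ne0$ and $\lambda^{-\kappa}\le\eta\le\lambda^\kappa$. Let $\Phi=\Psi^{(N_0)}$ be supported in $[-\frac12,\frac12]$, and put $F(E)=\Phi((E-\lambda)/\eta)$. Then*
$$
I_\eta(\Phi,q_*)=\frac{g\lambda}{2\pi^2|\gamma|}\operatorname{Im}\Bigl(c_\gamma\int e^{i|\gamma|E}F(E)\,dE\Bigr)+O(\lambda^{1-\beta/2}). \tag{3.20}
$$

*Proof.* In the exponents $C\kappa$ below, the constant $C$ is absolute.

(a) *Directions away from $\pm\omega$.* Let $\xi_\perp$ be the component of $\xi$ orthogonal to $\omega$, and put $b_0=\lambda^{1/2+\beta}$. Take a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Write
$$
q_*=q_++q_-+\sum_bq_b,\qquad q_\pm=q_*\,\chi(|\xi_\perp|/b_0)\,\mathbf 1(\pm\omega\cdot\xi>0).
$$
Here $b\ge b_0$ is dyadic, and $q_b$ is a $b$-symbol supported where $|\xi_\perp|\asymp b$.

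The vector symbol $v=q_b\,e(\xi)\,\xi_\perp/|\xi_\perp|^2$ is $\lambda/b$ times a $b$-symbol. It satisfies $u\cdot v=q_b$ and $\gamma\cdot v=0$. By (3.13) and Corollary 3.6,
$$
I_\eta(\Psi',q_b)=-\eta I_\eta(\Psi,\operatorname{div}v)+O\bigl(\lambda^{2+4\kappa}b^{-2}+\lambda^{1-\delta/2+\kappa}\bigr).
$$
The error is $O(\lambda^{1-\beta})$. The symbol $\eta\operatorname{div}v$ is of the same type as $q_b$, multiplied by $\eta\lambda/b^2\le\lambda^{-\kappa}$. After $N_0$ iterations we obtain $I_\eta(\Phi,q_b)=O(\lambda^{1-\beta})$.

(b) *Eikonal approximation near $\omega$.* Let $W_1$ be a mollification of $W$ on the scale $r_1=\lambda^{-6\beta}$. Then
$$
|W_1|\lesssim\bar\ell^{-1},\qquad|\nabla^nW_1|\lesssim r_1^{-1-n},\qquad\langle|W-W_1|\rangle+\langle|V-W_1|\rangle\lesssim r_1 . \tag{3.21}
$$
Consider the self-adjoint operator $h=\omega\cdot p+W_1$ on $L^2(\mathbb T)$, with normalized measure. It satisfies
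$$
(e^{-ith}1)(x)=\exp\Bigl(-i\int_0^tW_1(x-s\omega)\,ds\Bigr). \tag{3.22}
$$

Let $q$ be a $b_0$-symbol supported in $\{|\xi_\perp|\lesssim b_0,\ \omega\cdot\xi>0\}$. Let $A(F,q)$ be the periodic operator with Kohn–Nirenberg symbol
$$
\bigl(F(h+e(\xi))1\bigr)(x)\,q(\xi)\Lambda(\xi).
$$
We claim that
$$
\|F(H)q\Lambda-A(F,q)\|_2\lesssim b_0\lambda^{-3\beta+C\kappa}. \tag{3.23}
$$
Recall that the squared Hilbert–Schmidt norm of the operator with symbol $\sigma$ is $(2\pi)^{-3}\int\langle|\sigma(\cdot,\xi)|^2\rangle\,d\xi$.

Let $z$ be nonreal with $|z-\lambda|\lesssim\eta$. Put $A_z=A((\cdot-z)^{-1},q)$ and $\sigma_z(\cdot,\xi)=(h+e(\xi)-z)^{-1}1$. Write $\sigma_z$ as the Laplace transform of (3.22), and apply Plancherel's theorem in the variable $e(\xi)$. The level surfaces of $e$ in $\operatorname{supp}q$ have area $O(b_0^2)$. So for every $x$ and $n\le2$,
$$
\int|\nabla_x^n\sigma_z(x,\xi)|^2|q(\xi)|^2d\xi\lesssim r_1^{-4n}X^2,\qquad X=b_0\lambda^{C\kappa}|\operatorname{Im}z|^{-5/2}. \tag{3.24}
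$$

We have $(H-z)A_z=q\Lambda+R_1+R_2+R_3$. The symbols of $R_1$, $R_2$, $R_3$ are obtained by applying
$$
W-W_1,\qquad e(p+\xi)-e(\xi)-\omega\cdot p,\qquad T(p+\xi)-e(p+\xi)
$$
to $\sigma_z\,q(\xi)\Lambda(\xi)$. For $\xi\in\operatorname{supp}q$ and all $\theta$,
$$
|e(\xi+\theta)-e(\xi)-\omega\cdot\theta|\lesssim\frac{b_0|\theta|+|\theta|^2}\lambda,\qquad\bigl\|\bigl(T(\xi+\theta)-e(\xi+\theta)\bigr)\Lambda(\xi)\bigr\|\le2|\theta| .
$$
Hence, by (3.21) and (3.24),
$$
\|\bar\ell^{1/2}R_1\|_2\lesssim r_1^{1/2}X,\qquad\|R_2\|_2\lesssim\lambda^{-1}(b_0r_1^{-2}+r_1^{-4})X,\qquad\|R_3\|_2\lesssim r_1^{-2}X .
$$
Moreover $R_3=(1-\Lambda)R_3$, and $\Omega\ge\lambda$ on the range of $1-\Lambda$. By (3.12) with $\eta=1$,
$$
\|(H-z)^{-1}\bar\ell^{-1/2}\|+\lambda^{1/2}\|(H-z)^{-1}(1-\Lambda)\|\lesssim\lambda^{C\kappa}|\operatorname{Im}z|^{-1}.
$$
Altogether,
$$
\|(H-z)^{-1}q\Lambda-A_z\|_2\lesssim b_0\lambda^{-3\beta+C\kappa}|\operatorname{Im}z|^{-7/2}.
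$$
Apply the Helffer–Sjöstrand formula [DS] to $H$ and to $h+e(\xi)$. Use an almost analytic extension $\tilde F$ supported in $|z-\lambda|\lesssim\eta$ with $|\bar\partial\tilde F|\lesssim\eta^{-5}|\operatorname{Im}z|^4$. This proves (3.23). No moment condition on $\Phi$ was used.

(c) *Calculation of the trace.* Let $F_1=\Phi_1((\cdot-\lambda)/\eta)$, where $\Phi_1=1$ on $[-\frac12,\frac12]$. Let $\tilde q$ be a real symbol as in (b), equal to $1$ on $\operatorname{supp}q_+$. Then
$$
I_\eta(\Phi,q_+)=\operatorname{Tr}\tau_\gamma\,(F_1(H)\tilde q\Lambda)^*\,F(H)q_+\Lambda .
$$
By Corollary 3.6, both factors have Hilbert–Schmidt norm $O(\lambda^\kappa b_0)$. Apply (3.23) to each of them:
$$
I_\eta(\Phi,q_+)=\frac g{(2\pi)^3}\int e^{i\gamma\cdot\xi}q_+(\xi)\mathcal M(e(\xi))\,d\xi+O(\lambda^{1-\beta+C\kappa}), \tag{3.25}
$$
where $\mathcal M(E)=(F(h+E)1,1)$.

Since $\|h1\|=\langle W_1^2\rangle^{1/2}\lesssim1$, the spectral theorem gives
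$$
\int|\mathcal M(E)|(1+|E-\lambda|)\,dE\lesssim\lambda^{2\kappa}. \tag{3.26}
$$
By (3.22) and (3.21),
$$
\int e^{i|\gamma|E}\mathcal M(E)\,dE=(e^{-i|\gamma|h}1,1)\int e^{i|\gamma|E}F\,dE=\bigl(c_\gamma+O(r_1)\bigr)\int e^{i|\gamma|E}F\,dE . \tag{3.27}
$$

On the sphere $|\xi|=r\asymp\lambda$, the angular integral in (3.25) is
$$
2\pi\int_0^1e^{ir|\gamma|s}\chi\bigl(r\sqrt{1-s^2}/b_0\bigr)\,ds=\frac{2\pi e^{ir|\gamma|}}{ir|\gamma|}+O(\lambda^{-\infty}),
$$
because each further integration by parts gains a factor $\lambda/b_0^2=\lambda^{-2\beta}$.

Now substitute $E=e(r)$. The function $q_*(r)\,re^{ir|\gamma|}\,dr/dE$, extended by zero, differs from $\lambda e^{i|\gamma|E}$ by $O(1+|E-\lambda|)$. So (3.26) and (3.27) give
$$
I_\eta(\Phi,q_+)=\frac{g\lambda}{4\pi^2i|\gamma|}\,c_\gamma\int e^{i|\gamma|E}F(E)\,dE+O(\lambda^{1-\beta+C\kappa}).
$$
For $q_-$ we replace $\omega$ by $-\omega$. The integral of $W_1$ over the closed line does not change, and we obtain the complex conjugate of the main term. Choosing $\kappa$ with $C\kappa<\beta/2$ proves (3.20). ∎

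### 3.7. Eikonal amplitude

The phase $\vartheta_\gamma$ has logarithmic singularities, and we have no lower bound for an individual $c_\gamma$. We use the multiples of $\gamma$ instead, together with van Hove's saddle point argument [vH].

**Proposition 3.11.** *Let $\gamma\in\Gamma$ be primitive. There are $n_0\ge1$ and $c>0$ such that*
$$
\max_{1\le n\le n_0}|\operatorname{Re}(c_{n\gamma}e^{int})|\ge c\qquad\text{for all }t\in\mathbb R .
$$

*Proof.* The phase $\vartheta=\vartheta_\gamma$ is a function on the two-dimensional torus $\mathbb R^3/(\Gamma+\mathbb R\gamma)$. It is $C^2$ outside the finite image of $Y$, and it tends to $-\infty$ at the points of this image.

We claim that $\vartheta$ has a critical point at which its Hessian is not definite. Otherwise all critical points are isolated and have index $+1$. Take a non-contractible loop avoiding the singular points, and a regular value $t_0$ below the minimum of $\vartheta$ on this loop. Let $\Sigma$ be the component of $\{\vartheta\ge t_0\}$ containing the loop. It is a compact surface with nonempty boundary, and it contains a maximum of $\vartheta$. By the Poincaré–Hopf theorem its Euler characteristic is positive. So $\Sigma$ is a disc, which is a contradiction.

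Let $x_0$ be such a critical point, and let $B$ be the quadratic Taylor form of $\vartheta$ there. For every $R$ and all small $\varepsilon$,
$$
\varepsilon^{-1}\bigl|\{|\vartheta-\vartheta(x_0)|<\varepsilon\}\bigr|\ge\bigl|\{z\in\mathbb R^2:|z|<R,\ |B(z)|<\tfrac12\}\bigr| .
$$
The right-hand side tends to infinity with $R$. Hence the distribution of $\vartheta$ modulo $2\pi$ does not have a bounded density.

Since $\vartheta_{n\gamma}=n\vartheta$, we have $\operatorname{Re}(c_{n\gamma}e^{int})=\langle\cos n(t-\vartheta)\rangle$. Suppose that for some $t$ this vanishes for all $n\ge1$. Then the distributions of $t-\vartheta$ and $\vartheta-t$ modulo $2\pi$ add up to a multiple of Lebesgue measure. So each of them has a bounded density, which we have just excluded.

Thus for each $t$ at least one of these numbers is nonzero. Continuity and periodicity in $t$ complete the proof. ∎

## 4. Main theorems

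We now combine the preceding estimates.

**Theorem 4.1.** *Let $V$ satisfy (1.2), with $\nu_y\le2/\pi$ in the Chandrasekhar case. Let $f$ and $c_\gamma$ be given by (2.4) and (3.19). Then for every $\gamma\in\Gamma\setminus\{0\}$, as $\lambda\to+\infty$,*
$$
\frac1{(2\pi)^3}\int_{\mathcal O}e^{i\gamma\cdot k}\operatorname{tr}f(\mathsf H(k))\,dk=-\frac{g\lambda}{2\pi^2|\gamma|^2}\operatorname{Re}\bigl(c_\gamma e^{i\lambda|\gamma|}\bigr)+o(\lambda). \tag{4.1}
$$

*Proof.* By Proposition 3.9(ii), $n(\lambda^{-2})=o(\lambda)$. So (2.5) allows us to replace $\mathsf H$ by $H$.

Choose a smooth real function $\Theta$, equal to $1$ on $(-\infty,-\frac12]$ and to $0$ on $[\frac12,\infty)$, such that $\Theta-\mathbf 1_{(-\infty,0)}$ is orthogonal to all polynomials of degree less than $N_0$. Then $\Phi(s)=\Theta(2s)-\Theta(s)$ has the form $\Psi^{(N_0)}$, with $\Psi$ supported in $[-\frac12,\frac12]$.

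Fix $a\in(0,\frac14)$ and choose $J$ with $a/(2\lambda)\le\eta_J<a/\lambda$. Then
$$
f(E)=(\varphi\Theta)\Bigl(\frac{E-\lambda}{\eta_0}\Bigr)+\sum_{0\le j<J}\Phi\Bigl(\frac{E-\lambda}{\eta_j}\Bigr)+O\bigl(\mathbf 1(|E-\lambda|\le\eta_J)\bigr).
$$
By Proposition 3.9(ii), the last term contributes $O(a\lambda)+o(\lambda)$. To the other $O(L)$ terms we apply (3.16). By Propositions 3.8 and 3.9(i), the first term and all terms with $\eta_j\ge\lambda^\kappa$ or $\eta_j\le\lambda^{-\kappa}$ contribute $o(\lambda)$ in total.

The remaining terms add up to
$$
F_*(E)=\Theta\Bigl(\frac{E-\lambda}{\eta_-}\Bigr)-\Theta\Bigl(\frac{E-\lambda}{\eta_+}\Bigr),\qquad\eta_\pm\asymp\lambda^{\pm\kappa}.
$$
Integration by parts gives
$$
\int e^{i|\gamma|E}F_*(E)\,dE=\frac{e^{i\lambda|\gamma|}}{i|\gamma|}+O(\lambda^{-\kappa}).
$$
Summing (3.20) over these scales, we obtain (4.1) with an additional error $O(a\lambda)$. Since $a$ is arbitrary, the theorem follows. ∎

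**Theorem 4.2.** *Under the assumptions of Theorem 4.1 there are $\lambda_0,c>0$ such that:*

(i) *in the Chandrasekhar case, $\mathsf B(\lambda)\ge c\lambda$ for all $\lambda\ge\lambda_0$;*

(ii) *in the Dirac case, $\mathsf B(\lambda)\ge c|\lambda|$ for all $|\lambda|\ge\lambda_0$.*

*In particular, $\operatorname{Spec}\mathsf H$ contains $[\lambda_0,\infty)$, and in the Dirac case also $(-\infty,-\lambda_0]$. In both cases it has finitely many gaps.*

*Proof.* Write
$$
\partial_jT=q_0^2u_j\Lambda+Z\,\partial_jT+q_0\Lambda(\partial_jT)Z .
$$
Proposition 3.8, (3.5) and (3.8) give $|\operatorname{Tr}\tau_\gamma F_0(H)\partial_jT|\lesssim\lambda^{3/2}$. So (2.6) becomes
$$
|\operatorname{Tr}\tau_\gamma f(\mathsf H)|\lesssim\mathsf B(\lambda)+\lambda^{1/2}.
$$
Fix a primitive $\gamma$ and apply this to $\gamma,2\gamma,\dots,n_0\gamma$. By (4.1) and Proposition 3.11 with $t=\lambda|\gamma|$, one of the left-hand sides is at least $c\lambda$. This proves the estimate for large positive $\lambda$.

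In the Dirac case, $-\mathsf H$ is an operator of the same kind, with matrices $-\alpha_j$ and potential $-V$. The sign of the charges was used only in Proposition 3.11. That proposition is unaffected when $\vartheta$ is replaced by $-\vartheta$. This proves the estimate for negative $\lambda$.

Finally, a bounded interval meets only finitely many bands, so the number of gaps is finite. ∎

**Remark 4.3.** The assumption $V\in C^2(\mathbb R^3\setminus Y)$ enters only in Proposition 3.11. For Theorem 4.1 it suffices that $V$ is locally Lipschitz outside $Y$ and satisfies the other two conditions in (1.2).

## Appendix A. One-centre inequalities

The first inequality is due to Solovej, Sørensen and Spitzer [SSS].

**Theorem A.1** (Critical hydrogen inequality). *For each $s\in[0,\frac12)$ there are $A_s,B_s>0$ such that, as quadratic forms on $C_0^\infty(\mathbb R^3)$,*
$$
|p|-\frac2{\pi|x|}\ge A_s|p|^{2s}-B_s .
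$$

In the Dirac case we use a substitute which holds on the maximal domain.

**Proposition A.2.** *Let $\nu\in\mathbb R$ and $D=\alpha\cdot p-\nu/|x|$. There are $s\in(0,\frac12)$ and $C$ with the following property. If $\psi\in L^2(\mathbb R^3,\mathbb C^4)$ and $D\psi\in L^2$ in the sense of distributions on $\mathbb R^3\setminus\{0\}$, then for all $\lambda>0$*
$$
\||p|^s\psi\|\le C\lambda^s\bigl(\lambda^{-1}\|D\psi\|+\|\psi\|\bigr).
$$

*Proof.* By dilation we may take $\lambda=1$. In the partial wave decomposition [Th], the components $v$ of $r\psi$ satisfy
$$
v'+r^{-1}B_nv=F,\qquad B_n=\begin{pmatrix}n&-\nu\\ \nu&-n\end{pmatrix},\qquad n\in\mathbb Z\setminus\{0\}.
$$
Here $\sum\|v\|^2=\|\psi\|^2$ and $\sum\|F\|^2=\|D\psi\|^2$, with norms in $L^2(0,\infty)$. The eigenvalues of $B_n$ are $\mu=\pm\sqrt{n^2-\nu^2}$. Unless $n^2=\nu^2$, the matrices $B_n$ are diagonalizable with condition numbers bounded uniformly in $n$.

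Consider the scalar equation $v'+\mu v/r=F$ for $r<1$.

- If $\operatorname{Re}\mu\ge\frac12$, then $r^{-\mu}\notin L^2(0,1)$. So $v=r^{-\mu}\int_0^rt^\mu F\,dt$, and $|v(r)|\le\|F\|$.
- If $\operatorname{Re}\mu<\frac12$, integrate from a point of $(1,2)$ at which $|v|\le\|v\|$. This gives $|v(r)|\lesssim r^{-\max(\operatorname{Re}\mu,0)}(\|v\|+\|F\|)$.

If $n^2=\nu^2$, then $B_n$ is nilpotent, and the second argument applies with a factor $1+|\log r|$.

Only finitely many $\mu$ have real part in $[0,\frac12)$. So there is $s\in(0,\frac14)$ such that $|v(r)|\lesssim r^{2s-1/2}(\|v\|+\|F\|)$ uniformly in $n$. Put $A=\|\psi\|+\|D\psi\|$. Summing over the components gives
$$
\|\psi\|_{L^2(|x|<r)}\lesssim r^{2s}A .
$$

Let $\psi_j$ be the piece of $\psi$ with $|x|\asymp2^{-j}$ in a smooth dyadic partition of unity. Then
$$
\|\psi_j\|\lesssim2^{-2sj}A,\qquad\|\nabla\psi_j\|=\|\alpha\cdot p\,\psi_j\|\lesssim2^{(1-2s)j}A .
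$$
Interpolation gives $\||p|^s\psi_j\|\lesssim2^{-sj}A$, which is summable over $j\ge0$. The remaining part of $\psi$ has $H^1$ norm $O(A)$. ∎
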